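\documentclass[11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguy\~{\^e}n}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\Str}{\mathtt{Str}}
\newcommand{\Bool}{\mathtt{Bool}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\iter}{\mathtt{it}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EAlam}{{\mathrm{EA}\lambda}}
\newcommand{\denot}[1]{\llbracket #1 \rrbracket}
\newcommand{\pts}[1]{\lvert #1 \rvert}
\newcommand{\Pone}{\mathcal{P}_{\leq 1}}
\newcommand{\red}{\longrightarrow}

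\title{Regular Languages in the Elementary Affine Lambda-calculus:\\
  a Short Proof with Finite Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \Nguyen{} showed that, once recursive types are removed from the elementary
  affine $\lambda$-calculus, the type that used to capture polynomial time
  captures only the regular languages. His proof rests on a finite semantics of
  affine polymorphism, obtained separately from coherence spaces and normal
  functors. We give a short proof that includes the construction of a finite
  semantics. Types denote finite sets and terms denote subsets. A quantified
  variable ranges over nothing more than one fixed set of labels, whose size is
  read off the number of its occurrences. Running the program once on a
  symbolic input replaces the analysis of its normal form.
\end{abstract}

\section{Introduction}

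\paragraph{The elementary affine $\lambda$-calculus}

The elementary affine $\lambda$-calculus of Baillot, De Benedetti and Ronchi
Della Rocca~\cite{BDR} is a polymorphic language derived from Girard's
Elementary Linear Logic~\cite{GirardELL}. Data can be copied only when it is
enclosed in a \emph{box} $\oc t$, and computation never changes the number of
boxes around a piece of data. Booleans and binary strings have the types
\[ \Bool = \forall\alpha.\, \alpha \multimap \alpha \multimap \alpha \qquad
   \Str = \forall\alpha.\, \oc(\alpha\multimap\alpha) \multimap
   \oc(\alpha\multimap\alpha) \multimap \oc(\alpha\multimap\alpha). \]
When recursive types are available, the type $\oc\Str \multimap \oc\oc\Bool$
captures polynomial time~\cite{Baillot,BDR}. Baillot~\cite{Baillot} asked
whether they are needed. Write $\EAlam$ for the calculus without them, and
$\oc^d$ for $d$ consecutive `$\oc$'. The main theorem of \Nguyen's
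paper~\cite{Nguyen}, which answers the question, consists of the cases $d=0$ and
$d=1$ of the following statement.

\begin{theorem}[\cite{Nguyen} for $d \leq 1$]
  \label{thm:main}
  Let $d \geq 0$. A language over $\{0,1\}$ is decided by a closed
  $\EAlam$-term of type $\oc^{d}\Str \multimap \oc^{d+1}\Bool$ if and only if
  it is regular.
\end{theorem}

We allow any $d$ only because this lets us treat both cases together.

\paragraph{Earlier proofs}

The hard direction is soundness, i.e.\ the regularity of the language decided by
a term. Following Hillebrand and Kanellakis's treatment of the simply typed
$\lambda$-calculus~\cite{HK}, one evaluates the term in a finite model. The
proof in~\cite{Nguyen} has two parts.
\begin{itemize}
\item The program is brought into a special shape by inspecting normal forms and
  permuting redexes. A \emph{truncation} then deletes the remaining boxes, and
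  the copies of the input are handled one at a time.
\item The resulting terms are evaluated in a finite model of the second-order
  affine $\lambda$-calculus. Its existence is imported from~\cite{Coherence},
  where Girard's model of polymorphism by coherence spaces and normal
  functors~\cite{GirardF} is shown to be finite in the absence of exponentials,
  and is then adapted to affine terms. A second construction, by proof nets, is
  announced in~\cite{Nguyen} as joint work with Pistone, Seiller and Tortora de
  Falco.
\end{itemize}
The paper~\cite{Coherence} also has a shorter argument, with simplifications due
to Terui, for a variant of the theorem in Elementary Linear Logic. It relies on
specific features of the coherence model. We know of no proof that avoids a
substantial theory of finite models for polymorphism.

\paragraph{Our contributions}

We simplify both parts. The main point is that the finite model can be written
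down and verified directly.

\begin{lemma}[made precise in Section~\ref{sec:model}]
  \label{lem:finsem}
  There is a compositional interpretation of types by finite sets, and of
  explicitly typed $\EAlam$-terms by subsets, which is invariant under reduction
  and separates $\true$ from $\false$.
\end{lemma}

The idea is as follows. An affine function consults at most one point of its
argument. So a point of a type $\sigma$ is a finite tree with at most one label
for each occurrence of a type variable in $\sigma$. If $\alpha$ occurs $n$
times, a point mentions at most $n$ labels for $\alpha$, and any set with at
least $n$ elements has room for them. We therefore interpret
$\forall\alpha.\,\sigma$ as $\sigma$ at the \emph{single} instance
$\alpha = \{0,\ldots,n\}$, and we instantiate a polymorphic term by relabelling
its points in all possible ways. Impredicativity does no harm, because
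substituting types for the other variables does not change $n$.

As for the syntactic part, we run the program on a \emph{symbolic} string. The
boxes keep the symbolic part of the input out of reach until a term of type
$\Bool$ is exposed. An induction on that term then deals with all copies of the
input at once.

Apart from routine substitution properties of typing and the description of
regular languages by finite monoids, the only result we import is the
confluence of the untyped calculus. We use no lemma of~\cite{Nguyen}
or~\cite{Coherence}, and no normalization theorem. The independent result
of~\cite{Nguyen} on function classes with recursive types is not discussed here.

\paragraph{Sources of the ideas}

The use of a finite model comes from~\cite{HK,Nguyen}, and we keep the easy
completeness proof of~\cite{Nguyen}. Our interpretation of boxes is a semantic
form of the truncation of~\cite{Nguyen}. Evaluation depth by depth goes back
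to~\cite{GirardELL}. Our clauses for abstraction and application are those of
the graph models of Plotkin and Engeler~\cite{Plotkin,Engeler}, restricted to
arguments with at most one point. Viewing polymorphic points as patterns is due
to Girard~\cite{GirardF}, and our count of occurrences plays the role of the
\emph{degree} of a normal functor in~\cite{Coherence}. Representing a
polymorphic term by one sufficiently large instance is reminiscent of universal
domain models~\cite{ABL}; see also~\cite{VYS} on compiling polymorphic relations
without one instance per type.

Relational models of second-order linear logic were studied by
Bruasse-Bac~\cite{Bac}. They are set aside in~\cite{Coherence} because Girard's
uniformity condition, an equality of inverse images along injections, is not
preserved by composition of relations. We use instead an \emph{inclusion of
direct images}, along \emph{arbitrary} functions between \emph{non-empty} sets
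(Lemma~\ref{lem:relabel}). This condition passes through application
immediately, and it is all that the proof needs.

\paragraph{Plan of the paper}

Section~\ref{sec:calculus} defines $\EAlam$ and an explicitly typed version of
it. Section~\ref{sec:model} constructs the model, and Section~\ref{sec:regular}
proves Theorem~\ref{thm:main}.

\section{The elementary affine $\lambda$-calculus}
\label{sec:calculus}

\subsection{Terms and types}

We use the presentation of~\cite{Nguyen}. The terms and the reduction rules,
which apply in any context, are
\[ t,u ::= x \mid \lambda x.\,t \mid \lambda\oc x.\,t \mid t\,u \mid \oc t
   \qquad (\lambda x.\,t)\,u \red t\{x:=u\}
   \qquad (\lambda\oc x.\,t)\,\oc u \red t\{x:=u\}. \]
Reduction is confluent~\cite[Lemma~8]{BDR}, so a term has at most one normal
form. The \emph{depth} of an occurrence in a term is the number of boxes that
contain it. Substitution always avoids capture.

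Types are given by
\[ A ::= \alpha \mid S \qquad S ::= \sigma\multimap\tau \mid \forall\alpha.\,S
   \qquad \sigma,\tau ::= A \mid \oc\sigma. \]
In a judgment $\Gamma\mid\Delta\mid\Theta \vdash t:\sigma$, the three contexts
have disjoint domains. The types in $\Gamma$ are of the form $A$, those in
$\Delta$ are of the form $\oc\sigma$, and those in $\Theta$ are arbitrary. The
rules are
\begin{gather*}
  \frac{}{\Gamma,x:A\mid\Delta\mid\Theta\vdash x:A} \qquad
  \frac{}{\Gamma\mid\Delta\mid\Theta,x:\sigma\vdash x:\sigma} \qquad
  \frac{\varnothing\mid\varnothing\mid\Theta\vdash t:\sigma}
       {\Gamma\mid\oc\Theta,\Delta\mid\Theta'\vdash \oc t:\oc\sigma} \\[1ex]
  \frac{\Gamma,x:A\mid\Delta\mid\Theta\vdash t:\tau}
       {\Gamma\mid\Delta\mid\Theta\vdash\lambda x.\,t:A\multimap\tau} \qquad
  \frac{\Gamma\mid\Delta,x:\oc\sigma\mid\Theta\vdash t:\tau}
       {\Gamma\mid\Delta\mid\Theta\vdash\lambda\oc x.\,t:\oc\sigma\multimap\tau}
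  \\[1ex]
  \frac{\Gamma\mid\Delta\mid\Theta\vdash t:\sigma\multimap\tau \qquad
        \Gamma'\mid\Delta\mid\Theta\vdash u:\sigma}
       {\Gamma\uplus\Gamma'\mid\Delta\mid\Theta\vdash t\,u:\tau} \\[1ex]
  \frac{\Gamma\mid\Delta\mid\Theta\vdash t:S}
       {\Gamma\mid\Delta\mid\Theta\vdash t:\forall\alpha.\,S}
  \;(\alpha\text{ not free in }\Gamma,\Delta,\Theta) \qquad
  \frac{\Gamma\mid\Delta\mid\Theta\vdash t:\forall\alpha.\,S}
       {\Gamma\mid\Delta\mid\Theta\vdash t:S\{\alpha:=A\}}
\end{gather*}
Unused declarations can be added to any derivable judgment. The booleans are
$\true=\lambda x.\,\lambda y.\,x$ and $\false=\lambda x.\,\lambda y.\,y$, and a
word $w=w_1\ldots w_n\in\{0,1\}^*$ is encoded as
\[ \overline{w} = \lambda\oc f_0.\,\lambda\oc f_1.\,
   \oc(\lambda z.\,f_{w_1}\,(\ldots(f_{w_n}\,z)\ldots)) : \Str. \]
A closed term $t:\oc^d\Str\multimap\oc^{d+1}\Bool$ \emph{decides} the language
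$\{w \mid t\,(\oc^d\overline{w}) \red^* \oc^{d+1}\true\}$.

\subsection{Annotated terms}

It is convenient to separate typing from the discipline on variables. From now
on, types range over the larger grammar
$\sigma,\tau ::= \alpha \mid \sigma\multimap\tau \mid \oc\sigma \mid
\forall\alpha.\,\sigma$. The \emph{annotated terms} are
\[ t,u ::= x \mid \lambda x^\sigma.\,t \mid \lambda\oc x^\sigma.\,t \mid t\,u
   \mid \oc t \mid \Lambda\alpha.\,t \mid t[\sigma] \mid \iter_\sigma(u_0,u_1). \]
The last construct, called an \emph{iterator}, stands for the composite of $u_0$
and $u_1$ along a word that is not yet known.

Annotated terms are typed in a single context $\Xi$, with no restriction on the
use of variables. We take the rules of Church-style System~F, writing
$\multimap$ for the arrow, together with
\[ \frac{\Xi,x:\sigma\vdash t:\tau}
        {\Xi\vdash\lambda\oc x^\sigma.\,t:\oc\sigma\multimap\tau} \qquad
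   \frac{\Xi\vdash t:\sigma}{\Xi\vdash\oc t:\oc\sigma} \qquad
   \frac{\Xi\vdash u_0:\sigma\multimap\sigma \qquad
         \Xi\vdash u_1:\sigma\multimap\sigma}
        {\Xi\vdash\iter_\sigma(u_0,u_1):\sigma\multimap\sigma} \]
\emph{All annotated terms below are well typed.} ``Closed'' means without free
term variables. The reduction rules are the two previous ones and
$(\Lambda\alpha.\,t)[\tau]\red t\{\alpha:=\tau\}$; there is no rule for
iterators. As in System~F, induction on terms shows that typing is stable under
weakening and under substitution of terms and of types. Hence reduction
preserves types.

For terms without iterators, \emph{erasing} the annotations maps each reduction
step to a reduction step or an equality. We also write $\true$ and $\false$ for
$\Lambda\alpha.\,\lambda x^\alpha.\,\lambda y^\alpha.\,x$ and
$\Lambda\alpha.\,\lambda x^\alpha.\,\lambda y^\alpha.\,y$.

\begin{definition}
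  A term is \emph{stratified} if
  \begin{itemize}
  \item in each subterm $\lambda x^\sigma.\,t$, the variable $x$ occurs at most
    once in $t$, and only at depth $0$ in $t$;
  \item in each subterm $\lambda\oc x^\sigma.\,t$, the variable $x$ occurs only
    at depth $1$ in $t$.
  \end{itemize}
\end{definition}

The next two facts are standard (cf.~\cite{BDR}).

\begin{proposition}
  \label{prop:annotate}
  Each closed $\EAlam$-term of type $\sigma$ is the erasure of a closed
  stratified annotated term of type $\sigma$ without iterators.
\end{proposition}
\begin{proof}
  Given a derivation of $\Gamma\mid\Delta\mid\Theta\vdash t:\sigma$, record the
  types of bound variables and the quantifier rules in the term. By induction,
  the result has type $\sigma$ in the context $\Gamma,\Delta^-,\Theta$, where
  $\Delta^-$ removes the leading `$\oc$' from each type in $\Delta$. The same
  induction shows that the variables of $\Gamma$ occur at most once and at depth
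  $0$, those of $\Delta$ only at depth $1$, and those of $\Theta$ only at depth
  $0$. At the two abstraction rules, this gives stratification.
\end{proof}

\begin{proposition}
  \label{prop:depth}
  If $t$ is stratified and $t\red t'$, then $t'$ is stratified. If moreover all
  iterators of $t$ are at depth at least $e$, then so are those of $t'$.
\end{proposition}
\begin{proof}
  A step on types changes only annotations. Contracting
  $(\lambda x^\sigma.\,v)\,u$ puts at most one copy of $u$ at depth $0$ in $v$.
  Contracting $(\lambda\oc x^\sigma.\,v)\,\oc u$ removes the box around $u$ and
  puts copies of $u$ at depth $1$ in $v$. So every occurrence keeps its depth.
  Only the contents $u$ of a box can be duplicated, and no free variable of $u$
  is bound by an enclosing $\lambda y^\tau$, since $t$ is stratified.
\end{proof}

\section{A finite semantics (proof of Lemma~\ref{lem:finsem})}
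\label{sec:model}

In this section, terms are annotated and contain no iterators. They need not be
stratified unless we say so.

\subsection{Types as finite sets}

An \emph{environment} $\rho$ assigns a non-empty finite set to each type
variable. Let $\Pone(X)$ be the set of subsets of $X$ with at most one element.
Put
\[ N(\alpha,\sigma)=\{0,\ldots,n\}, \qquad
   \text{where $n$ is the number of free occurrences of $\alpha$ in $\sigma$.} \]

\begin{definition}
  The set $\pts{\sigma}_\rho$ of \emph{points} of $\sigma$ is defined by
  \[ \pts{\alpha}_\rho=\rho(\alpha) \qquad
     \pts{\oc\sigma}_\rho=\{*\} \qquad
     \pts{\sigma\multimap\tau}_\rho=\Pone(\pts{\sigma}_\rho)\times\pts{\tau}_\rho
     \qquad
     \pts{\forall\alpha.\,\sigma}_\rho=
       \pts{\sigma}_{\rho[\alpha\mapsto N(\alpha,\sigma)]}. \]
\end{definition}

These sets are finite and non-empty. A \emph{relabelling} $\theta:\rho\to\rho'$
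is a family of arbitrary functions $\theta_\alpha:\rho(\alpha)\to\rho'(\alpha)$.
It induces functions $\pts{\sigma}_\theta:\pts{\sigma}_\rho\to\pts{\sigma}_{\rho'}$
by
\[ \pts{\alpha}_\theta=\theta_\alpha \qquad
   \pts{\oc\sigma}_\theta=\id \qquad
   \pts{\sigma\multimap\tau}_\theta(a,p)=
     (\pts{\sigma}_\theta(a),\pts{\tau}_\theta(p)) \qquad
   \pts{\forall\alpha.\,\sigma}_\theta=\pts{\sigma}_{\theta[\alpha\mapsto\id]}, \]
where functions act on subsets by direct image. This action respects identities
and composition. Both $\pts{\sigma}_\rho$ and $\pts{\sigma}_\theta$ depend only
on the components at the free variables of $\sigma$.

We write $\theta p$ for $\pts{\sigma}_\theta(p)$ when $\sigma$ is understood. If
$\theta$ is a function $h$ at a designated variable $\alpha$ and the identity
elsewhere, we write $h_*p$.

\begin{lemma}
  \label{lem:types}
  \leavevmode
  \begin{enumerate}
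  \item[(a)] $\pts{\sigma\{\alpha:=\tau\}}_\rho=
      \pts{\sigma}_{\rho[\alpha\mapsto\pts{\tau}_\rho]}$ and
    $\pts{\sigma\{\alpha:=\tau\}}_\theta=
      \pts{\sigma}_{\theta[\alpha\mapsto\pts{\tau}_\theta]}$.
  \item[(b)] Let $X$ be a non-empty finite set and $N=N(\alpha,\sigma)$. For each
    $q\in\pts{\sigma}_{\rho[\alpha\mapsto X]}$ there are $g:X\to N$ and
    $h:N\to X$ such that $h_*g_*q=q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) is an induction on $\sigma$. At a quantifier $\forall\beta.\,\sigma'$, we
  may assume that $\beta\neq\alpha$ and that $\beta$ is not free in $\tau$. Then
  $N(\beta,\sigma'\{\alpha:=\tau\})=N(\beta,\sigma')$, so the induction
  hypothesis applies.

  For (b), collect the labels of $q$ at the free occurrences of $\alpha$ into a
  set $K\subseteq X$. Formally, $K$ is $\{q\}$ at the type $\alpha$, and is empty
  at other variables and at types $\oc\sigma'$. For a point $(a,p)$ of an arrow
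  type, it is the union of the sets for $p$ and for the element of $a$, if any.
  At $\forall\beta.\,\sigma'$ with $\beta\neq\alpha$, it is the set for $q$ as a
  point of $\sigma'$. By induction, the size of $K$ is at most the number of free
  occurrences of $\alpha$, and $e_*q=q$ for every $e:X\to X$ that fixes $K$
  pointwise. Choose $g:X\to N$ injective on $K$. As $X$ is non-empty, there is
  $h:N\to X$ such that $h\circ g$ fixes $K$ pointwise.
\end{proof}

\subsection{Terms as subsets}

A \emph{valuation} $\eta$ for $\Xi$ and $\rho$ assigns a subset
$\eta(x)\subseteq\pts{\sigma}_\rho$ to each declaration $x:\sigma$ of $\Xi$. For
$R\subseteq\Pone(X)\times X'$ and $Y\subseteq X$, let
\[ R\bullet Y=\{p \mid (a,p)\in R \text{ for some } a\subseteq Y\}. \]

\begin{definition}
  \label{def:terms}
  The \emph{denotation} $\denot{t}_{\rho,\eta}$ of a term is a set of points of
  its type, defined by
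  \begin{align*}
    \denot{x}_{\rho,\eta} &= \eta(x) \\
    \denot{\lambda x^\sigma.\,t}_{\rho,\eta} &=
      \{(a,p) \mid a\in\Pone(\pts{\sigma}_\rho),\
        p\in\denot{t}_{\rho,\eta[x\mapsto a]}\} \\
    \denot{t\,u}_{\rho,\eta} &= \denot{t}_{\rho,\eta}\bullet\denot{u}_{\rho,\eta} \\
    \denot{\lambda\oc x^\sigma.\,t}_{\rho,\eta} &=
      \{\varnothing\}\times\denot{t}_{\rho,\eta[x\mapsto\varnothing]} \\
    \denot{\oc t}_{\rho,\eta} &= \varnothing \\
    \denot{\Lambda\alpha.\,t}_{\rho,\eta} &=
      \denot{t}_{\rho[\alpha\mapsto N(\alpha,\sigma)],\eta}
      && (t:\sigma) \\
    \denot{t[\tau]}_{\rho,\eta} &=
      \{h_*p \mid p\in\denot{t}_{\rho,\eta},\
        h:N(\alpha,\sigma)\to\pts{\tau}_\rho\}
      && (t:\forall\alpha.\,\sigma)
  \end{align*}
\end{definition}

In the clause for $\Lambda$, the variable $\alpha$ is not free in the context, so
$\eta$ remains a valuation. In the last clause, $h_*p$ is a point of
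$\sigma\{\alpha:=\tau\}$ by Lemma~\ref{lem:types}(a). Unused variables, of either
kind, have no effect on denotations.

For example, $\Lambda\alpha.\,\lambda x^\alpha.\,x$ denotes
$\{(\{i\},i)\mid i\in\{0,1,2\}\}$, and its instance at $\tau$ denotes
$\{(\{p\},p)\mid p\in\pts{\tau}_\rho\}$. The semantics separates the booleans:
\begin{equation}
  \label{eq:bool}
  (\{0\},(\varnothing,0))\in\denot{\true}\setminus\denot{\false}.
\end{equation}

\begin{lemma}[Relabelling]
  \label{lem:relabel}
  Let $\theta:\rho\to\rho'$. If $\theta(\eta(x))\subseteq\eta'(x)$ for all $x$,
  then $\theta(\denot{t}_{\rho,\eta})\subseteq\denot{t}_{\rho',\eta'}$. In
  particular, taking $\theta=\id$, denotations are monotone in $\eta$.
\end{lemma}
\begin{proof}
  By induction on $t$. Variables and boxes are immediate.
  \begin{itemize}
  \item For a point $(a,p)$ of the denotation of a $\lambda$- or
    $\lambda\oc$-abstraction, apply the induction hypothesis to the body, with
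    $\eta[x\mapsto a]$ and $\eta'[x\mapsto\theta a]$.
  \item For $u\,v$: if $(a,p)\in\denot{u}_{\rho,\eta}$ and
    $a\subseteq\denot{v}_{\rho,\eta}$, then
    $(\theta a,\theta p)\in\denot{u}_{\rho',\eta'}$ and
    $\theta a\subseteq\denot{v}_{\rho',\eta'}$.
  \item For $\Lambda\alpha.\,u$, apply the induction hypothesis with
    $\theta[\alpha\mapsto\id]$.
  \item For $u[\tau]$ with $u:\forall\alpha.\,\sigma$, consider $h_*p$ with
    $p\in\denot{u}_{\rho,\eta}$, and let $h'=\pts{\tau}_\theta\circ h$. By
    Lemma~\ref{lem:types}(a),
    \[ \pts{\sigma\{\alpha:=\tau\}}_\theta(h_*p)
       =\pts{\sigma}_{\theta[\alpha\mapsto h']}(p)
       =h'_*\bigl(\pts{\forall\alpha.\,\sigma}_\theta(p)\bigr). \]
    This lies in $\denot{u[\tau]}_{\rho',\eta'}$, because
    $\pts{\forall\alpha.\,\sigma}_\theta(p)\in\denot{u}_{\rho',\eta'}$ by the
    induction hypothesis. \qedhere
  \end{itemize}
\end{proof}

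\begin{lemma}[Substitution]
  \label{lem:subst}
  \leavevmode
  \begin{enumerate}
  \item[(a)] $\denot{t\{x:=u\}}_{\rho,\eta}=
      \denot{t}_{\rho,\eta[x\mapsto\denot{u}_{\rho,\eta}]}$ and
    $\denot{t\{\alpha:=\tau\}}_{\rho,\eta}=
      \denot{t}_{\rho[\alpha\mapsto\pts{\tau}_\rho],\eta}$.
    (In the second equation, the substitution also applies to the context.)
  \item[(b)] If $x$ has no occurrence at depth $0$ in $t$, then
    $\denot{t}_{\rho,\eta}$ does not depend on $\eta(x)$.
  \item[(c)] If $x$ occurs at most once in $t$, then
    $\denot{t}_{\rho,\eta[x\mapsto Y]}=
      \bigcup_{a\in\Pone(Y)}\denot{t}_{\rho,\eta[x\mapsto a]}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  All are inductions on $t$. In (a), the two sides unfold by the same clause. For
  the second equation, the sets $N(\beta,\sigma)$ in the quantifier clauses are
  unchanged by the substitution, and the sets of points and the maps $h_*$ agree
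  by Lemma~\ref{lem:types}(a). Item (b) holds because the clause for a box ignores
  its contents.

  In (c), monotonicity gives $\supseteq$. For $\subseteq$, take $p$ in the
  left-hand side. If $x$ has no occurrence at depth $0$, use (b) and
  $a=\varnothing$. If $t=x$, take $a=\{p\}$. Suppose that $t=u\,v$ with $x$ in
  $v$, so that $\denot{u}$ does not depend on the value of $x$. There is
  $(b,p)\in\denot{u}$ with $b\subseteq\denot{v}_{\rho,\eta[x\mapsto Y]}$. If $b$
  is empty, take $a=\varnothing$; otherwise apply the induction hypothesis to its
  unique element. In each remaining case, $p$ arises from a single point in the
  denotation of the immediate subterm containing $x$, under conditions that do
  not involve the value of $x$. Apply the induction hypothesis to that point.
\end{proof}

\begin{proposition}[Invariance]
  \label{prop:invariance}
  If $t$ is stratified and $t\red^* t'$, then
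  $\denot{t}_{\rho,\eta}=\denot{t'}_{\rho,\eta}$ for all $\rho$ and $\eta$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:depth} and compositionality, it suffices to consider a
  stratified redex. Lemma~\ref{lem:subst}(c) and~(b) give, respectively,
  \begin{align*}
    \denot{(\lambda x^\sigma.\,v)\,u}_{\rho,\eta}
      &=\textstyle\bigcup_{a\in\Pone(\denot{u}_{\rho,\eta})}
        \denot{v}_{\rho,\eta[x\mapsto a]}
       =\denot{v}_{\rho,\eta[x\mapsto\denot{u}_{\rho,\eta}]}, \\
    \denot{(\lambda\oc x^\sigma.\,v)\,\oc u}_{\rho,\eta}
      &=\denot{v}_{\rho,\eta[x\mapsto\varnothing]}
       =\denot{v}_{\rho,\eta[x\mapsto\denot{u}_{\rho,\eta}]}.
  \end{align*}
  By Lemma~\ref{lem:subst}(a), this is $\denot{v\{x:=u\}}_{\rho,\eta}$ in both
  cases.

  There remains $(\Lambda\alpha.\,v)[\tau]$, with $v:\sigma$. Let
  $N=N(\alpha,\sigma)$ and $X=\pts{\tau}_\rho$, and write
  $D(Z)=\denot{v}_{\rho[\alpha\mapsto Z],\eta}$. The reduct denotes $D(X)$ by
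  Lemma~\ref{lem:subst}(a), so we must prove
  \[ \{h_*p \mid p\in D(N),\ h:N\to X\}=D(X). \]
  Since $\alpha$ is not free in the context, relabelling at $\alpha$ fixes $\eta$.
  By Lemma~\ref{lem:relabel}, every function $f:Z\to Z'$ between non-empty finite
  sets therefore satisfies $f_*D(Z)\subseteq D(Z')$. This gives $\subseteq$.
  Conversely, let $q\in D(X)$ and take $g,h$ as in Lemma~\ref{lem:types}(b). Then
  $p=g_*q$ belongs to $D(N)$, and $q=h_*p$.
\end{proof}

Together with~\eqref{eq:bool}, this proves Lemma~\ref{lem:finsem}.

\section{Regular languages in $\EAlam$ (proof of Theorem~\ref{thm:main})}
\label{sec:regular}

Recall that the regular languages are the sets $\varphi^{-1}(P)$, where $\varphi$
is a morphism from $\{0,1\}^*$ to a finite monoid $M$ and $P\subseteq M$.

\subsection{Extensional completeness}

We repeat the construction of~\cite{Nguyen}.

\begin{proposition}
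  For every $d$, each regular language is decided by a closed $\EAlam$-term of
  type $\oc^d\Str\multimap\oc^{d+1}\Bool$.
\end{proposition}
\begin{proof}
  Let the language be $\varphi^{-1}(P)$, with $M=\{1,\ldots,k\}$ and unit $1$. The
  projections $m_i=\lambda x_1\ldots\lambda x_k.\,x_i$ have the type
  $\mathtt{M}=\forall\alpha.\,\alpha\multimap\cdots\multimap\alpha\multimap\alpha$,
  with $k$ arguments. Let $b_i$ be $\true$ if $i\in P$ and $\false$ otherwise. For
  $c\in\{0,1\}$, put
  \[ \delta_c=\lambda m.\,m\,m_{\varphi(c)\cdot1}\ldots m_{\varphi(c)\cdot k}
       :\mathtt{M}\multimap\mathtt{M} \qquad
     \chi=\lambda m.\,m\,b_1\ldots b_k:\mathtt{M}\multimap\Bool. \]
  Then $t_0=\lambda s.\,(\lambda\oc g.\,\oc(\chi\,(g\,m_1)))\,
  (s\,\oc\delta_0\,\oc\delta_1)$ has type $\Str\multimap\oc\Bool$, and
  \[ t_0\,\overline{w}\red^*
     \oc(\chi\,(\delta_{w_1}\,(\ldots(\delta_{w_n}\,m_1)\ldots)))
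     \red^*\oc b_{\varphi(w)}. \]
  For larger $d$, take $t_{d+1}=\lambda\oc x.\,\oc(t_d\,x)$.
\end{proof}

\subsection{Soundness}

\subsubsection{Running the program on a symbolic input}

\begin{lemma}
  \label{lem:eval}
  Let $t$ be a closed stratified annotated term with no iterator at depth $0$.
  \begin{enumerate}
  \item[(a)] If $t:\oc\sigma$, then $t$ reduces to a box.
  \item[(b)] If $t:\Bool$, then $t$ reduces to $\true$ or to $\false$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Contracting a redex at depth $0$ decreases the number of binders $\lambda$,
  $\lambda\oc$, $\Lambda$ at depth $0$: one disappears, and whatever is duplicated
  lands inside boxes. By Proposition~\ref{prop:depth}, we may therefore assume
  that $t$ has neither a redex nor an iterator at depth $0$.

  Let $v$ be any term with neither at depth $0$, typed in a context whose types
  are all type variables. We claim that $v$ is a variable, an abstraction (of one
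  of the three kinds) or a box. Argue by induction on $v$. If $v=v_1[\tau]$, then
  $v_1$ has a quantified type, so it is a $\Lambda$-abstraction and $v$ is a redex.
  If $v=v_1\,v_2$, then $v_1$ has an arrow type, so it is a $\lambda$- or
  $\lambda\oc$-abstraction. In the second case $v_2$ has a type $\oc\tau$, so it is
  a box. In both cases $v$ is a redex. This proves the claim.

  The claim gives (a). For (b), three applications give
  $t=\Lambda\alpha.\,\lambda x^\alpha.\,\lambda y^\alpha.\,v$ with $v:\alpha$, and a
  fourth shows that $v$ is $x$ or $y$.
\end{proof}

For a word $w=w_1\ldots w_n$, the \emph{expansion} $t^w$ of an annotated term is
defined by
\[ \iter_\sigma(u_0,u_1)^w=
   \lambda z^\sigma.\,u_{w_1}^w\,(\ldots(u_{w_n}^w\,z)\ldots)
   \qquad\text{($z$ fresh)} \]
and by commutation with all other constructs. Expansion removes all iterators,
preserves types and commutes with substitution. Hence $t\red t'$ implies
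$t^w\red^* t'^w$.

\begin{lemma}
  \label{lem:symbolic}
  For each closed $\EAlam$-term $t:\oc^d\Str\multimap\oc^{d+1}\Bool$, there is a
  closed annotated term $r:\Bool$ with the following property. For every word $w$,
  the term $r^w$ is stratified and reduces to some $b_w\in\{\true,\false\}$, and
  $t\,(\oc^d\overline{w})\red^*\oc^{d+1}b_w$.
\end{lemma}
\begin{proof}
  Let $\hat t$ annotate $t$ as in Proposition~\ref{prop:annotate}, and consider the
  symbolic string
  \[ s=\Lambda\alpha.\,\lambda\oc f_0^{\alpha\multimap\alpha}.\,
       \lambda\oc f_1^{\alpha\multimap\alpha}.\,\oc\,\iter_\alpha(f_0,f_1):\Str. \]
  The term $\hat t\,(\oc^d s):\oc^{d+1}\Bool$ is closed and stratified, and its only
  iterator is at depth $d+1$. By Proposition~\ref{prop:depth}, the iterators of its
  reducts stay at depth at least $d+1$. We can thus apply Lemma~\ref{lem:eval}(a)
  $d+1$ times, each time after the first to the contents of the box just obtained.
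  This yields a closed $r:\Bool$ with $\hat t\,(\oc^d s)\red^*\oc^{d+1}r$. Expanding,
  \[ \hat t\,(\oc^d s^w)\red^*\oc^{d+1}r^w \qquad\text{for every word $w$.} \]
  The left-hand side is stratified, hence so is $r^w$. By Lemma~\ref{lem:eval}(b),
  $r^w$ reduces to a boolean $b_w$. Finally, erase the annotations, and note that
  $s^w$ erases to $\overline{w}$.
\end{proof}

\subsubsection{Semantic evaluation}

Given functions $F_0,F_1:Q\to Q$, write $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$. For
$k\geq1$, say that $w\equiv_k w'$ if $F_w=F_{w'}$ for all sets $Q$ with at most $k$
elements and all $F_0,F_1:Q\to Q$. It suffices to consider the sets
$Q=\{1,\ldots,j\}$ with $j\leq k$. So $\equiv_k$ is the kernel of a morphism from
$\{0,1\}^*$ to a finite product of finite monoids, and every union of its classes
is regular. Note that $\equiv_{k+1}$ refines $\equiv_k$.

\begin{lemma}
  \label{lem:congruence}
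  For every annotated term $r$ and environment $\rho$, there is $k$ such that
  $w\equiv_k w'$ implies $\denot{r^w}_{\rho,\eta}=\denot{r^{w'}}_{\rho,\eta}$ for all
  valuations $\eta$.
\end{lemma}
\begin{proof}
  By induction on $r$. Each clause of Definition~\ref{def:terms} uses the immediate
  subterms in a single environment, namely $\rho$ or
  $\rho[\alpha\mapsto N(\alpha,\sigma)]$. This environment depends neither on $\eta$
  nor on $w$, since expansion preserves types. So if $r$ is not an iterator, we take
  the largest of the bounds for its immediate subterms (or $k=1$ for a variable).

  Let $r=\iter_\sigma(u_0,u_1)$, and let $Q$ be the powerset of $\pts{\sigma}_\rho$,
  a finite set. Take $k$ at least as large as the size of $Q$ and the bounds for
  $u_0$ and $u_1$. Fix $w\equiv_k w'$ and $\eta$. For $c\in\{0,1\}$, the induction
  hypothesis lets us define $F_c:Q\to Q$ by
  \[ F_c(Y)=\denot{u_c^w}_{\rho,\eta}\bullet Y
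           =\denot{u_c^{w'}}_{\rho,\eta}\bullet Y. \]
  The clauses for abstraction and application give
  \[ \denot{r^w}_{\rho,\eta}=
     \{(a,p)\mid a\in\Pone(\pts{\sigma}_\rho),\ p\in F_w(a)\}, \]
  and likewise for $w'$. These two sets are equal because $F_w=F_{w'}$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Let
$t:\oc^d\Str\multimap\oc^{d+1}\Bool$ be a closed $\EAlam$-term, and take $r$ and the
booleans $b_w$ from Lemma~\ref{lem:symbolic}. By confluence, $t$ decides
$L=\{w\mid b_w=\true\}$. Fix any environment $\rho$, and let $k$ be given by
Lemma~\ref{lem:congruence}. If $w\equiv_k w'$, then
Proposition~\ref{prop:invariance} yields
\[ \denot{b_w}=\denot{r^w}=\denot{r^{w'}}=\denot{b_{w'}}, \]
so $b_w=b_{w'}$ by~\eqref{eq:bool}. Hence $L$ is a union of classes of $\equiv_k$,
and it is regular. \qed

\section{Conclusion}

The proof shows what each restriction of $\EAlam$ contributes. Stratification
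allows the outer boxes to be exposed without reading the input word, and the
remaining boxes to be ignored. Affinity ensures that one point of an argument is
enough (Lemma~\ref{lem:subst}(c)). Without recursive types, a type is a finite
tree, so its points carry boundedly many labels (Lemma~\ref{lem:types}(b)). One
finite instance then determines a polymorphic term.

The argument is effective. From a typing derivation one computes $r$ and $k$, and
evaluating the program on one word from each class of $\equiv_k$ produces a finite
automaton. It does not settle the question, raised in~\cite{Nguyen}, of the power
of $\oc\Str\multimap\oc^{j}\Bool$ for $j\geq3$. At those types, the symbolic run
can meet an iterator before the result is exposed.

\begin{thebibliography}{99}

\bibitem{ABL} R.~Amadio, K.~B.~Bruce and G.~Longo.
  The finitary projection model for second order lambda calculus and solutions to
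  higher order domain equations. In \emph{LICS}, 1986.

\bibitem{Baillot} P.~Baillot.
  On the expressivity of elementary linear logic: characterizing Ptime and an
  exponential time hierarchy. \emph{Information and Computation} 241:3--31, 2015.

\bibitem{BDR} P.~Baillot, E.~De Benedetti and S.~Ronchi Della Rocca.
  Characterizing polynomial and exponential complexity classes in elementary
  lambda-calculus. \emph{Information and Computation} 261:55--77, 2018.

\bibitem{Bac} A.~Bruasse-Bac.
  \emph{Logique lin\'eaire index\'ee du second ordre}. PhD thesis, Universit\'e
  Aix-Marseille~II, 2001.

\bibitem{Engeler} E.~Engeler.
  Algebras and combinators. \emph{Algebra Universalis} 13:389--392, 1981.

\bibitem{GirardF} J.-Y.~Girard.
  The system F of variable types, fifteen years later.
  \emph{Theoretical Computer Science} 45:159--192, 1986.

\bibitem{GirardELL} J.-Y.~Girard.
  Light linear logic. \emph{Information and Computation} 143:175--204, 1998.

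\bibitem{HK} G.~G.~Hillebrand and P.~C.~Kanellakis.
  On the expressive power of simply typed and let-polymorphic lambda calculi.
  In \emph{LICS}, 1996.

\bibitem{Coherence} L.~T.~D.~\Nguyen.
  Around finite second-order coherence spaces. arXiv:1902.00196, 2019.

\bibitem{Nguyen} L.~T.~D.~\Nguyen.
  On the elementary affine $\lambda$-calculus with and without type fixpoints.
  In \emph{DICE-FOPARA}, 2019. arXiv:1908.04921.

\bibitem{Plotkin} G.~D.~Plotkin.
  Set-theoretical and other elementary models of the $\lambda$-calculus.
  \emph{Theoretical Computer Science} 121:351--409, 1993.

\bibitem{VYS} D.~Volkov, Y.~Yang and C.-C.~Shan.
  All for one and none forall: compiling polymorphic relations without
  monomorphization. arXiv:2607.24678, 2026.

\end{thebibliography}

\end{document}
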